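\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\B{{\mathbb B}}
\newcommand\LL{{\mathbb L}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\Sm{{\mathcal S}}
\newcommand\DD{\overline D{}^2}
\newcommand\eps{\varepsilon}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sharp maximal inequalities for dependent sequences\\[3pt] in Banach spaces}

\bigskip\bigskip
\textbf{Abstract}
\end{center}
We show that the Marcinkiewicz-Zygmund type inequality of Dedecker and Merlev\`ede holds for the maximum of the partial sums, and that it holds in a Banach space if and only if the space has martingale type 2. The best constant is determined up to a universal factor for every space and every $p\geq 2$, and exactly for the non-maximal inequality in $\LL^q$. We then extend the upper Burkholder-Davis-Gundy inequality to arbitrary adapted sequences, for all $p\geq 1$ and all martingale types $r\in\,]1,2]$. In Hilbert spaces and for $p \geq 2$, the best constants are the same as for martingales.

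\section{Introduction and notations}

Let $(\B,|\cdot|)$ be a nonzero real separable Banach space, and let $X_1,\dots,X_n$ be integrable $\B$-valued random variables, adapted to a filtration $(\F_i)_{0\leq i\leq n}$. We write $\E_i=\E(\cdot|\F_i)$, $\|Y\|_p=(\E|Y|^p)^{1/p}$, $p'=p/(p-1)$, and
\[
S_k=\sum_{i=1}^kX_i\,,\qquad S_k^*=\max_{0\leq j\leq k}|S_j|\,,\qquad
b_{i,n}(p)=\max_{i\leq \ell\leq n}\big\|\,|X_i|\,|\E_i(S_\ell-S_{i-1})|\,\big\|_{p/2}\,.
\]
Extending results of Rio \cite{Rio00} and of Dedecker and Doukhan \cite{DD} on real variables, Dedecker and Merlev\`ede (\cite{DM}, Theorem 2.1) proved that, for $p\geq2$ and centered $X_i$ in $\LL^p(\B)$,
\begin{equation}\label{MZ}
\|S_n\|_p\leq K\Big(\sum_{i=1}^nb_{i,n}(p)\Big)^{1/2}.
\end{equation}
They assume that $\psi_p=|\cdot|^p$ is twice differentiable with $|D^2\psi_p(x)(u,v)|\leq\tilde c_p|x|^{p-2}|u||v|$, and they obtain $K=\sqrt{2\tilde c_p/p}$. This bound is, for instance, a main tool in the central limit theorem of Bigot \cite{Bi}.

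Less is known about $S_n^*$. For $p=2$ and real variables, there is the maximal inequality of Dedecker and Rio \cite{DR} (see \cite{DM03} for their criterion in Hilbert spaces). For $p>2$, the maximum is treated in \cite{DM} for bounded variables, and with larger coefficients. The maximal inequalities for stationary sequences in \cite{PUW,MP,Cu} involve other projective quantities.

To state our main result, call $M_m=\sum_{j=1}^m\eps_jx_j$ a \emph{dyadic martingale} if the $\eps_j$ are independent symmetric signs and $x_j$ is a $\B$-valued function of $\eps_1,\dots,\eps_{j-1}$. The martingale type 2 constant $T(\B)$ is the least $T\in[1,\infty]$ such that $\E|M_m|^2\leq T^2\sum_j\E|x_j|^2$ for all dyadic martingales. By Pisier's theorem \cite{Pi75}, it is finite if and only if $\B$ has an equivalent 2-smooth norm. In Section \ref{secMZ} we prove that
\begin{equation}\label{main}
\|S_n^*\|_p\leq p'\sqrt2\,\big(T(\B)+\sqrt{p-2}\,\big)\Big(\sum_{i=1}^nb_{i,n}(p)\Big)^{1/2},
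\end{equation}
and that this constant is optimal up to a universal factor, for each $\B$ and each $p\geq2$. To our knowledge, for $p>2$ the maximal form of \eqref{MZ} is new even for real variables. We also find the best constant in \eqref{MZ} in two cases: when $p=2$ and $\B$ is arbitrary, and when $\B=\LL^q$ and $p$ is arbitrary. Section \ref{secH} contains a Hoeffding type inequality with the optimal exponent.

In Section \ref{secB} we move the sum inside the norm, and we cover all $p\geq1$ and all degrees of smoothness. Set
\begin{equation}\label{defV}
R_i=\E_i(S_n-S_i)\,,\qquad V_r=\Big(\sum_{i=1}^n\big(|X_i|^r+r|X_i|\,|R_i|^{r-1}\big)\Big)^{1/r},\qquad 1<r\leq2\,.
\end{equation}
For a martingale, $V_2$ is the square function. We show that $\|S_n^*\|_p\leq C\|V_r\|_p$ holds for all adapted sequences as soon as it holds for martingales, with $C$ multiplied by at most 7. In a Hilbert space and for $p\geq2$, we prove the sharp inequality $\|S_n^*\|_p\leq p\|V_2\|_p$.

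We shall measure smoothness by second differences. For $F:\B\to\mathbb R$, let
\[
\DD F(x;h)=\limsup_{t\to0}t^{-2}\big(F(x+th)+F(x-th)-2F(x)\big)\,.
\]
For $p\geq 2$, an equivalent norm $N$ on $\B$ is said to satisfy $\Sm(p,\kappa)$ if
\[
\DD N^p(x;h)\leq p\kappa\,N(x)^{p-2}|h|^2\quad\text{for all $x,h$ in $\B$},
\]
with the convention $0^0=1$. Note that $h$ is measured in the original norm. If $\B$ is in either of the classes $\mathcal C_2(p,c)$, $\widetilde{\mathcal C}_2(p,c)$ of \cite{DM}, then $|\cdot|$ satisfies $\Sm(p,c/p)$. As in Pinelis \cite{Pin}, $\B$ is called $(2,D)$-smooth if $|x+h|^2+|x-h|^2\leq2|x|^2+2D^2|h|^2$ for all $x,h$. Hilbert spaces are $(2,1)$-smooth, and $\LL^q$ is $(2,\sqrt{q-1})$-smooth for $q\geq 2$. The proof of the next lemma is deferred to the Appendix.

\begin{Lemma}\label{norms}${}$
\begin{enumerate}
\item If $N\leq\alpha|\cdot|$ and $N$ satisfies $\Sm(s,\kappa)$ for some $s\geq2$, then $N$ satisfies $\Sm(p,\kappa+\alpha^2(p-s)_+)$ for all $p\geq2$.
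\item For $p,q$ in $[2,\infty[$, the norm of a $(2,D)$-smooth space satisfies $\Sm(p,D^2+p-2)$, and the norm of $\LL^q$ satisfies $\Sm(p,\max(p,q)-1)$.
\item If $T=T(\B)<\infty$ and $0<\eta<1$, there is an equivalent norm $N\geq|\cdot|$ which satisfies $\Sm\big(p,\frac{T^2}{\eta}+\frac{p-2}{1-\eta}\big)$ for all $p\geq2$.
\end{enumerate}
\end{Lemma}

\section{A maximal Marcinkiewicz-Zygmund type inequality}\label{secMZ}

Although $(S_k)$ need not be a martingale, passing to the maximum only costs Doob's factor $p'$.

\begin{Theorem}\label{thMZ}
Let $p\in[2,\infty[$, let $N$ satisfy $\Sm(p,\kappa)$, and let $(X_i)$ be an adapted sequence in $\LL^p(\B)$. With $v=2\sum_{i=1}^nb_{i,n}(p)$,
\begin{equation}\label{MZN}
\|N(S_n)\|_p\leq\sqrt{\kappa v}\qquad\text{and}\qquad\Big\|\max_{1\leq k\leq n}N(S_k)\Big\|_p\leq p'\sqrt{\kappa v}\,.
\end{equation}
If the $X_i$ are martingale differences, one can take $v=\sum_{i=1}^n\|X_i\|_p^2$.
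\end{Theorem}

\begin{Remark}
No centering is required. The martingale case is due to Rio \cite{Rio09} for real variables, and to \cite{DM} for twice differentiable norms.

As in \cite{DM}, the theorem remains true almost surely when $\E$ is replaced by $\E_0$ in all the norms, including those which define $b_{i,n}(p)$. Indeed, fix rationals $c_1,\dots,c_n$ and a non-null event $A\in\F_0$ on which the $i$-th conditional coefficient is at most $c_i$ for each $i$. Under $\PP(\cdot|A)$ the operators $\E_i$ are unchanged, so \eqref{MZN} holds with $v=2\sum c_i$. It remains to vary $A$, and then the $c_i$. Thus Theorem \ref{thMZ} contains Theorems 2.1 and 2.2 of \cite{DM}.
\end{Remark}

Let $K_p(\B)$ be the least $K\leq\infty$ for which \eqref{MZ} holds for all $n$ and all centered adapted sequences in $\LL^p(\B)$. Define $K_p^*(\B)$ in the same way, with $S_n^*$ in place of $S_n$.

\begin{Theorem}\label{thbest}
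Let $p\in[2,\infty[$.
\begin{enumerate}
\item For every $\B$, Inequality \eqref{main} holds, and
\[
\max\Big(\sqrt{2(p-1)},\frac{T(\B)}{18}\Big)\leq K_p(\B)\leq\sqrt2\,\big(T(\B)+\sqrt{p-2}\,\big)\,.
\]
Hence $K_p(\B)$ and $K_p^*(\B)$ are both within universal factors of $T(\B)+\sqrt p$. They are finite if and only if $\B$ has martingale type 2.
\item For every $\B$, $K_2(\B)=\sqrt2\,T(\B)$.
\item If $\LL^q$ is infinite dimensional and $q\in[2,\infty[$, then $K_p(\LL^q)=\sqrt{2(\max(p,q)-1)}$. For a Hilbert space $\mathbb H$, $K_p(\mathbb H)=\sqrt{2(p-1)}$ and $K_2^*(\mathbb H)=2\sqrt2$.
\end{enumerate}
\end{Theorem}

For comparison, the constant given in \cite{DM} for $\LL^q$ with $q>p$ is $\sqrt{2(2q-p-1)}$. In the spaces of Item 3, Theorem \ref{thMZ} gives $K_p\leq K_p^*\leq p'K_p$. We do not know the exact value of $K_p^*$ for $p>2$.

\medskip

Theorem \ref{thMZ} will follow from a weighted estimate. Interpolate the partial sums by setting $S(t)=S_{i-1}+(t-i+1)X_i$ for $t\in[i-1,i]$. For $u\in\,]i-1,i]$ and $u\leq t\leq n$, let
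\[
W(u,t)=|X_i|\,|\E_i(S(t)-S_{i-1})|\,.
\]

\begin{Proposition}\label{key}
Under the assumptions of Theorem \ref{thMZ}, let
\[
I_p(t)=p\kappa\int_0^t\E\big(N(S(u))^{p-2}\,W(u,t)\big)\,du\,,\qquad 0\leq t\leq n\,.
\]
Then $\E N(S(t))^p\leq I_p(t)$ and $\E\max_{u\leq t}N(S(u))^p\leq(p')^pI_p(t)$. For martingale differences, the same holds with $W(u,t)=(i-u)|X_i|^2$.
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{key}.} We combine the summation by parts of \cite{Rio00,DR} with a convex modification of the function used in pathwise proofs of Doob's inequality (see \cite{Bu91,ABPST}). For $y\geq0$, define on $[0,\infty[$
\begin{equation}\label{defphi}
\varphi_y(\rho)=\begin{cases}
y^p&\text{if }\rho\leq y/p',\\
(p'\rho)^p-py^{p-1}(p'\rho-y)&\text{if }y/p'\leq\rho\leq y,\\
((p')^p-p')\rho^p&\text{if }\rho\geq y,
\end{cases}
\qquad\quad\chi_y(\rho)=(p'\rho)^p-\varphi_y(\rho)\,.
\end{equation}
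Since $p(p'-1)=p'$, these functions are of class $C^1$, with
\[
\varphi_y'(\rho)=p\big((p')^p\rho^{p-1}-p'(y\vee\rho)^{p-1}\big)_+\,,\qquad
\chi_y'(\rho)=p\min\big((p')^p\rho^{p-1},\,p'(y\vee\rho)^{p-1}\big)\,.
\]
Both derivatives are nonnegative and nondecreasing. Hence $\varphi_y\circ N$ and $\chi_y\circ N$ are convex. Moreover
\begin{equation}\label{glue}
\varphi_y(\rho)\geq y^p\,,\qquad\varphi_y(\rho)=\varphi_{y\vee\rho}(\rho)\,,\qquad\varphi_y'(\rho)=\varphi'_{y\vee\rho}(\rho)\,.
\end{equation}

To prove both bounds at once, let $(F_y,c)$ be either $(N^p,1)$ or $(\varphi_y\circ N,(p')^p)$. In both cases $F_y$ and $cN^p-F_y$ are convex, so that $\DD F_y(x;h)\leq cp\kappa N(x)^{p-2}|h|^2$. By Lemma \ref{grad} of the Appendix, $F_y$ is of class $C^1$ and, with $|\cdot|_*$ the dual norm,
\begin{equation}\label{lip}
|DF_y(x+h)-DF_y(x)|_*\leq cp\kappa\,|h|\int_0^1N(x+sh)^{p-2}ds\,.
\end{equation}
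In particular $N$ is $C^1$ away from 0. In the second case, $DF_y(x)=\varphi_y'(N(x))DN(x)$ for $x\neq0$, and $DF_y(0)=0$. So in both cases $DF_y(x)$ is continuous in $(y,x)$, and is $O(|x|^{p-1})$ uniformly in $y$. This ensures the measurability and integrability needed below.

Set
\[
Y(t)=\max_{u\leq t}N(S(u))\,,\qquad f(t)=F_{Y(t)}(S(t))\,,\qquad G(t)=DF_{Y(t)}(S(t))\,.
\]
Then $f(0)=0$ and $G(0)=0$. By the first part of \eqref{glue}, it suffices to show that $\E f(t)\leq cI_p(t)$.

Let $t\in[i-1,i]$. The convexity of $N$ gives $Y(t)=Y(i-1)\vee N(S(t))$. By \eqref{glue}, we may therefore freeze the maximum on this interval:
\[
f(t)=F_{Y(i-1)}(S(t))\,,\qquad G(t)=DF_{Y(i-1)}(S(t))\,.
\]
Thus $f$ is convex on $[i-1,i]$ with derivative $G(t)(X_i)$, and \eqref{lip} yields
\begin{equation}\label{varG}
|G(t)-G(i-1)|_*\leq cp\kappa\,|X_i|\int_{i-1}^tN(S(u))^{p-2}du\,.
\end{equation}
Now fix $t\in\,]k-1,k]$, and let $t_i=\min(i,t)$. By convexity and summation by parts,
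\[
f(t)\leq\sum_{i=1}^kG(t_i)\big(S(t_i)-S_{i-1}\big)=\sum_{i=1}^k\big(G(t_i)-G(i-1)\big)\big(S(t)-S_{i-1}\big)\,.
\]
The functional $G(t_i)-G(i-1)$ is $\F_i$-measurable. When taking expectations, we can thus replace $S(t)-S_{i-1}$ by $\E_i(S(t)-S_{i-1})$. Then \eqref{varG} gives $\E f(t)\leq cI_p(t)$.

For martingale differences, $G(i-1)(X_i)$ is centered, and hence
\[
\E f(t)=\sum_{i=1}^k\E\int_{i-1}^{t_i}\big(G(s)-G(i-1)\big)(X_i)\,ds\,.
\]
We conclude by \eqref{varG} and Fubini's theorem. $\lozenge$

\bigskip

\noindent{\bf Proof of Theorem \ref{thMZ}.} For $u\in\,]i-1,i]$, let $w(u)=b_{i,n}(p)$, or $w(u)=(i-u)\|X_i\|_p^2$ in the martingale case. In both cases $2\int_0^nw(u)du=v$. For $t\geq u$, $S(t)-S_{i-1}$ is a deterministic convex combination of the variables $S_\ell-S_{i-1}$, $i-1\leq\ell\leq n$. Consequently
\begin{equation}\label{Ww}
\|W(u,t)\|_{p/2}\leq w(u)\,.
\end{equation}
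Let $h(t)=\E N(S(t))^p$. By Proposition \ref{key} and H\"older's inequality,
\[
h(t)\leq I_p(t)\leq J(t):=p\kappa\int_0^th(u)^{1-2/p}w(u)\,du\,.
\]
For $\eta>0$, the derivative of $(J+\eta)^{2/p}$ is therefore at most $2\kappa w$ almost everywhere. Integrating and letting $\eta\to0$, we get $I_p(n)\leq J(n)\leq(\kappa v)^{p/2}$. Both bounds now follow from Proposition \ref{key}. $\lozenge$

\bigskip

\noindent{\bf Proof of Theorem \ref{thbest}.} The infimum of $T^2/\eta+(p-2)/(1-\eta)$ over $\eta\in\,]0,1[$ is $(T+\sqrt{p-2})^2$. Hence \eqref{main} and all the upper bounds follow from Theorem \ref{thMZ} and Lemma \ref{norms}. For the lower bounds, we may assume that $K=K_p(\B)$ is finite.

\smallskip

\emph{Step 1: splitting the increments.} Let $M_m=d_1+\dots+d_m$ be a centered martingale for a filtration $(\G_j)$, and let $L$ be a positive integer. For $i=(j-1)L+k$ with $1\leq k\leq L$, set $X_i=d_j/L$ and $\F_i=\G_j$. With $n=mL$, we have $S_n=M_m$, $S_n^*=M_m^*$ and $b_{i,n}(p)=(L-k+1)L^{-2}\|d_j\|_p^2$. Letting $L\to\infty$, we obtain
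\begin{equation}\label{split}
2\|M_m\|_p^2\leq K^2\sum_j\|d_j\|_p^2\,,\qquad2\|M_m^*\|_p^2\leq K_p^*(\B)^2\sum_j\|d_j\|_p^2\,.
\end{equation}
This proves Item 2. It also gives $K_2^*(\mathbb H)\geq2\sqrt2$, because the constant 2 in Doob's $\LL^2$ inequality is optimal (any martingale becomes centered after multiplication by an independent sign).

\smallskip

\emph{Step 2: products.} Let $\rho_p=\|1+\delta\eps_1\|_p^2=1+(p-1)\delta^2+o(\delta^2)$. Consider the real martingale $M_j=\eps_0\prod_{i=1}^j(1+\delta\eps_i)$, whose first difference is $d_0=\eps_0$. Then
\[
\frac{\|M_m\|_p^2}{\sum_{j=0}^m\|d_j\|_p^2}=\frac{\rho_p^m}{1+\delta^2(\rho_p^m-1)/(\rho_p-1)}\,,
\]
which tends to $p-1$ as $m\to\infty$ and then $\delta\to0$. By \eqref{split}, $K^2\geq2(p-1)$ in every space.

Next, view $M_j(z)=\eps_0\prod_{i=1}^j(1+\delta\eps_iz_i)$ as a function of $z\in\{-1,1\}^m$, with the uniform probability on the cube. The $\LL^q$-norms in $z$ of $M_m$ and of the differences are deterministic, and the same ratio appears with $\rho_q$ in place of $\rho_p$. Any infinite dimensional $\LL^q$ contains $\LL^q(\{-1,1\}^m)$ isometrically. So $K_p(\LL^q)^2\geq2(q-1)$, and Item 3 is proved.

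\smallskip

\emph{Step 3: a change of time.} We claim that, for a dyadic martingale,
\begin{equation}\label{bdd}
\sum_{j=1}^m|x_j|^2\leq1\ \text{ a.s.}\quad\Longrightarrow\quad\|M_m\|_2\leq K\,.
\end{equation}
Let $\G_j=\sigma(\eps_1,\dots,\eps_j)$, $k_j=\lfloor L|x_j|^2\rfloor+1$ and $\sigma_j=k_1+\dots+k_j$. Then $\sigma_m\leq n:=L+m$. We spread the $j$-th increment over $k_j$ steps by setting
\[
S_\ell=\sum_{j=1}^m\theta_{j,\ell}\,\eps_jx_j\,,\qquad\theta_{j,\ell}=\min\big(1,(\ell-\sigma_{j-1})_+/k_j\big)\,.
\]
The weight $\theta_{j,\ell}$ is $\G_{j-1}$-measurable, so $S_\ell$ is centered. Also $S_n=M_m$. Let $j(i)$ be the first $j$ with $\sigma_j\geq i$, or $m$ if there is none. The $j(i)$ are nondecreasing stopping times, and $S_i$ is measurable for $\F_i=\G_{j(i)}$. For $\ell\geq i$, optional stopping gives
\[
\E_i(S_\ell-S_{i-1})=\big(\theta_{j(i),\ell}-\theta_{j(i),i-1}\big)\,\eps_{j(i)}x_{j(i)}\,.
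\]
Since $|X_i|\leq|x_{j(i)}|/k_{j(i)}$, we get $b_{i,n}(p)\leq1/L$. Hence $\|M_m\|_p^2\leq K^2(L+m)/L$, and \eqref{bdd} follows as $L\to\infty$.

\smallskip

\emph{Step 4: extrapolation.} We use the good-$\lambda$ method of Burkholder and Gundy \cite{BG}. Take any dyadic martingale, and let $Q_j^2=\sum_{i\leq j}|x_i|^2$, which is $\G_{j-1}$-measurable. Fix $\lambda>0$ and $\delta\in\,]0,1]$, and let $\mu$ be the first $j$ with $|M_j|>\lambda$. On $\{\mu\leq m\}$ and conditionally on $\G_\mu$,
\[
M_j'=\sum_{\mu<i\leq j}\mathbf 1_{Q_i\leq\delta\lambda}\,\eps_ix_i
\]
is a dyadic martingale whose squared increments sum to at most $\delta^2\lambda^2$. If $M_m^*>3\lambda$ and $Q_m\leq\delta\lambda$, then $|M_\mu|\leq2\lambda$, and so $\max_j|M_j'|>\lambda$. By Doob's weak type inequality and \eqref{bdd},
\[
\PP(M_m^*>3\lambda)\leq K^2\delta^2\,\PP(M_m^*>\lambda)+\PP(Q_m>\delta\lambda)\,.
\]
Integrating against $2\lambda\,d\lambda$ gives $(\frac19-K^2\delta^2)\E(M_m^*)^2\leq\delta^{-2}\E Q_m^2$. The choice $\delta^2=1/(18K^2)$ shows that $T(\B)\leq18K$. $\lozenge$

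\section{A Hoeffding type inequality for dependent sequences}\label{secH}

For bounded variables, Proposition \ref{key} compares the moments of $(S_n^*)^2$ with those of a chi-square law with $D^2$ degrees of freedom.

\begin{Corollary}\label{corH}
Let $\B$ be $(2,D)$-smooth, and let $(X_i)$ be a bounded adapted sequence, not identically zero. Let $v=2\sum_{i=1}^nb_{i,n}(\infty)$, or $v=\sum_{i=1}^n\|X_i\|_\infty^2$ for martingale differences. Then, for $0\leq\lambda<1$ and $x\geq0$,
\[
\E\exp\Big(\frac{\lambda(S_n^*)^2}{2v}\Big)\leq\frac4{(1-\lambda)^{D^2/2}}\qquad\text{and}\qquad\PP\big(S_n^*\geq(D+x)\sqrt v\,\big)\leq4e^{-x^2/2}\,.
\]
\end{Corollary}

The constant $1/2$ in the last exponent is optimal for both choices of $v$. This follows from the central limit theorem for random signs, together with the splitting of Step 1 above. For large deviations, the corollary removes the factor $e$ from the exponents of Section 3 of \cite{DM}. For martingales, related bounds are given in \cite{Pin,JN}.

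\medskip

\noindent{\bf Proof of Corollary \ref{corH}.} Define $w$ as in the proof of Theorem \ref{thMZ} with $p=\infty$, so that $W(u,t)\leq w(u)$ almost surely. Let $v(t)=2\int_0^tw(u)du$. By Proposition \ref{key} and Lemma \ref{norms}, for any integer $k\geq1$,
\[
\E|S(t)|^{2k}\leq I_{2k}(t)\leq k(D^2+2k-2)\int_0^t\E|S(u)|^{2k-2}\,dv(u)\,.
\]
By induction, $I_{2k}(t)\leq m_kv(t)^k$ with $m_k=\prod_{j=1}^k(D^2+2j-2)$. Since $(p')^p\leq4$ for $p\geq2$, Proposition \ref{key} gives $\E(S_n^*)^{2k}\leq4m_kv^k$. The first bound follows from the identity $\sum_{k\geq 0}m_k(\lambda/2)^k/k!=(1-\lambda)^{-D^2/2}$. Markov's inequality with $1-\lambda=D^2/(D+x)^2$ then bounds the probability by $4(1+x/D)^{D^2}e^{-Dx-x^2/2}\leq4e^{-x^2/2}$. $\lozenge$

\begin{Remark}
The maximum over $\ell$ in $b_{i,n}$ cannot be replaced by the term $\ell=n$. To see this, let $m=L^2$ and $n=2m$. Let $\zeta$ be integer valued with $\PP(\zeta>i)=(1+1/L)^{-i}$ for $i\geq0$, and let $\F_i$ be generated by the events $\{\zeta=j\}$, $j\leq i$. Set
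\[
X_i=L^{-1}\mathbf 1_{\zeta>i}\quad(1\leq i\leq m)\,,\qquad X_i=-m^{-1}\mathbf 1_{\zeta\leq m}\quad(m<i\leq n)\,.
\]
Then $S_n$ is the sum over $j\leq m$ of the martingale differences $L^{-1}\mathbf 1_{\zeta>j}-\mathbf 1_{\zeta=j}$. So $R_i=-\mathbf 1_{\zeta\leq i}$ and $X_iR_i=0$ for $i\leq m$. It follows that $|X_i\,\E_i(S_n-S_{i-1})|\leq2/n$ for all $i\leq n$. However, as $L\to\infty$, $S_n+1$ converges in law to a standard exponential variable, which rules out any Gaussian tail bound. The example can be centered by multiplying it by an independent $\F_1$-measurable sign.

In particular, a maximum over $\ell$ has to be added to the hypothesis of Corollary 3.2 in the arXiv version of \cite{DM}.
\end{Remark}

\section{Burkholder-Davis-Gundy type inequalities}\label{secB}

In this section we use the quantities $R_i$ and $V_r$ of \eqref{defV}. They involve the terminal index $n$ only.

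\subsection{Reduction to martingales in an arbitrary Banach space}

Gordin's approach \cite{Go} compares $S_i$ with the martingale $\E_i(S_n)=S_i+R_i$. The increments of this martingale are not controlled pathwise by $V_r$. They are, if we observe it only at suitable stopping times.

\begin{Theorem}\label{thskel}
Let $(X_i)$ be an integrable adapted sequence in any separable Banach space. There exist stopping times $1\leq\tau_1\leq\dots\leq\tau_n=n$ with the following property. If $M_0=0$ and $M_j=\E(S_n|\F_{\tau_j})$ for $j\geq1$, then almost surely, for all $r\in\,]1,2]$,
\[
\Big(\sum_{j=1}^n|M_j-M_{j-1}|^r\Big)^{1/r}\leq3\sqrt2\,V_r\qquad\text{and}\qquad S_n^*\leq M_n^*+2V_r\,.
\]
\end{Theorem}

For $p\in[1,\infty[$ and $r\in\,]1,2]$, let $C_{p,r}(\B)$ be the least $C\in[1,\infty]$ such that
\[
\|M_n^*\|_p\leq C\Big\|\Big(\sum_{j=1}^n|M_j-M_{j-1}|^r\Big)^{1/r}\Big\|_p
\]
for all $\B$-valued martingales starting at 0. By Pisier's theorem (\cite{Pi75}; see also \cite{Pi16}, Chapter 10), for each such $p$ this constant is finite if and only if $\B$ has martingale type $r$, that is, admits an equivalent $r$-smooth norm.

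\begin{Corollary}\label{corBDG}
Let $p\in[1,\infty[$ and $r\in\,]1,2]$. The least $C$ such that
\begin{equation}\label{BDG}
\|S_n^*\|_p\leq C\,\|V_r\|_p
\end{equation}
for all integrable adapted sequences lies between $C_{p,r}(\B)$ and $7C_{p,r}(\B)$. In particular, it is finite if and only if $\B$ has martingale type $r$.
\end{Corollary}

\begin{Remark}
For $p\geq2$, Minkowski's inequality and $|R_i|\leq|X_i|+|X_i+R_i|$ give $\|V_2\|_p^2\leq5\sum_ib_{i,n}(p)$. So \eqref{BDG} is stronger than \eqref{main}, apart from the constant. The case $p=1$ extends Davis's inequality. The case $p=r$ is a von Bahr-Esseen type bound:
\[
\E(S_n^*)^r\leq C^r\sum_{i=1}^n\E\big(|X_i|^r+r|X_i|\,|R_i|^{r-1}\big)\,.
\]
For real variables, a bound with $|X_i|^{r-1}|R_i|$ as the mixed term appears in \cite{CDM}. The present one implies it up to constants, since $|X_i||R_i|^{r-1}\leq|X_i|^r+|X_i|^{r-1}|R_i|$.
\end{Remark}

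\subsection{Best constants in Hilbert spaces}

For Hilbert-valued martingales and $p\geq2$, Burkholder \cite{Bu88,Bu91} showed that the best constants in the square function inequality are $p-1$ for the last term and $p$ for the maximum. Dependence does not increase them.

\begin{Theorem}\label{thHil}
Let $p\in[2,\infty[$, let $\mathbb H$ be a separable Hilbert space, and let $(X_i)$ be an adapted sequence in $\LL^p(\mathbb H)$. Then
\[
\|S_n\|_p\leq(p-1)\,\|V_2\|_p\qquad\text{and}\qquad\|S_n^*\|_p\leq p\,\|V_2\|_p\,.
\]
Both constants are optimal. They remain so for real variables when $\|V_2\|_p$ is replaced by the larger quantity $\big(\sum_i\big\||X_i|^2+2|X_i||R_i|\big\|_{p/2}\big)^{1/2}$.
\end{Theorem}

The example used for the last assertion satisfies $X_iR_i=0$ for all $i$. It shows that keeping only $\ell=n$ in the definition of $b_{i,n}$ raises the best constant in \eqref{MZ}, for real variables, from $\sqrt{2(p-1)}$ to at least $p-1$ when $p>3$.

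\subsection{Proofs of Theorem \ref{thskel}, Corollary \ref{corBDG} and Theorem \ref{thHil}}

\noindent{\bf Proof of Theorem \ref{thskel}.} Let $\tau_0=0$. If $\tau_{j-1}=n$, let $\tau_j=n$. Otherwise, let
\[
\tau_j=\min\big\{i>\tau_{j-1}:\ |R_i|\leq|S_i-S_{\tau_{j-1}}|\big\}\,.
\]
Since $R_n=0$, these stopping times are well defined, and $\tau_n=n$. For $j\geq1$, set
\[
U_j=S_{\tau_j}-S_{\tau_{j-1}}\,,\qquad Z_j=R_{\tau_j}\,,\qquad v_j^r=\sum_{\tau_{j-1}<i\leq\tau_j}\big(|X_i|^r+r|X_i||R_i|^{r-1}\big)\,,
\]
and let $Z_0=0$, $v_0=0$. Then $M_j=S_{\tau_j}+Z_j$, $|Z_j|\leq|U_j|$ and $\sum_jv_j^r=V_r^r$.

Fix a nonempty block $]\tau_{j-1},\tau_j]$, and write $e_i=|S_i-S_{\tau_{j-1}}|$. For $\tau_{j-1}<i<\tau_j$ we have $e_i<|R_i|$, and therefore
\[
e_i^r-e_{i-1}^r\leq re_i^{r-1}(e_i-e_{i-1})\leq r|R_i|^{r-1}|X_i|\,.
\]
Let $c=2^{1-1/r}\leq\sqrt2$. Summing these inequalities, we get for every $i$ in the block
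\begin{equation}\label{block}
e_i\leq|X_i|+e_{i-1}\leq|X_i|+\Big(\sum_{\tau_{j-1}<k<i}r|X_k||R_k|^{r-1}\Big)^{1/r}\leq c\,v_j\,.
\end{equation}
In particular $|Z_j|\leq|U_j|\leq cv_j$, and this also holds for empty blocks. Since $M_j-M_{j-1}=U_j+Z_j-Z_{j-1}$, the first bound follows from the triangle inequality in $\ell^r$. Finally, for $i$ in the $j$-th block, \eqref{block} gives
\[
|S_i|\leq|M_{j-1}|+|Z_{j-1}|+e_i\leq M_n^*+c(v_{j-1}+v_j)\leq M_n^*+c^2V_r\,.\quad\lozenge
\]

\medskip

\noindent{\bf Proof of Corollary \ref{corBDG}.} For martingale differences all the $R_i$ vanish, which gives the lower bound. Conversely, take $(M_j)$ from Theorem \ref{thskel}, and multiply it by an independent sign revealed at time 1. This gives a martingale starting at 0, and changes none of the norms. Hence
\[
\|S_n^*\|_p\leq\big(3\sqrt2\,C_{p,r}(\B)+2\big)\|V_r\|_p\leq7C_{p,r}(\B)\|V_r\|_p\,.\quad\lozenge
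\]

\medskip

\noindent{\bf Proof of Theorem \ref{thHil}.} Set
\[
\gamma_i=|X_i||R_i|-\langle X_i,R_i\rangle\geq0\,,\qquad L_i=p(p-1)\big(|S_{i-1}|\vee|S_i|\big)^{p-2},\qquad\Delta=\frac12\sum_{i=1}^n\E(L_i\gamma_i)\,.
\]
Since $\Delta\geq0$ and $p'(p-1)=p$, both inequalities will follow from
\begin{equation}\label{sandwich}
(p')^{-p}\,\E(S_n^*)^p\ \leq\ \E|S_n|^p+\Delta\ \leq\ (p-1)^p\,\E V_2^p\,.
\end{equation}

\emph{Step 1: the right-hand side of \eqref{sandwich}.} Let $\alpha_p=p(1-1/p)^{p-1}$. Bernoulli's inequality gives $\alpha_p\geq1$. We use Burkholder's function
\[
U(x,y)=\alpha_p\big(|y|-(p-1)|x|\big)\big(|x|+|y|\big)^{p-1}.
\]
In any Hilbert space it has the following two properties (see \cite{Bu88,Bu91}): $U(x,y)\geq|y|^p-(p-1)^p|x|^p$, and $t\mapsto U(x+th,y+tk)$ is concave whenever $|k|\leq|h|$.

Write $U(x,y)=\Phi(|x|^2,y)$. For $s\in\mathbb H$ and $A\geq0$, the continuous function
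\[
y\mapsto\Phi(|y-s|^2+A,y)=U\big((y-s,\sqrt A),(y,0)\big)
\]
is concave on $\mathbb H$, by the second property applied in $\mathbb H\oplus\mathbb R$. A direct computation also gives
\begin{equation}\label{dPhi}
\partial_a\Phi(a,y)=-\tfrac12\alpha_p\,p(p-1)\big(\sqrt a+|y|\big)^{p-2}.
\end{equation}
In this proof, let $M_i=\E_i(S_n)=S_i+R_i$ for $0\leq i\leq n$, and
\[
A_i=\sum_{j=1}^i\big(|X_j|^2+2|X_j||R_j|\big)\,,\qquad a_i=|M_i-S_i|^2+A_i\,,\qquad\tilde a_i=|M_i-S_{i-1}|^2+A_{i-1}\,.
\]
By the conditional Jensen inequality,
\begin{equation}\label{jensen}
\E_{i-1}\Phi(\tilde a_i,M_i)\leq\Phi(a_{i-1},M_{i-1})\,.
\end{equation}
Next, $a_i-\tilde a_i=2\gamma_i$ and $\gamma_i\leq A_i$. So every $a\in[a_i-\gamma_i,a_i]$ is at least $|M_i-S_{i-1}|^2$ and at least $|M_i-S_i|^2$. For such $a$ we have $\sqrt a+|M_i|\geq|S_{i-1}|\vee|S_i|$. Integrating \eqref{dPhi} over $[\tilde a_i,a_i]$, and discarding the lower half of this interval, we obtain
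\[
\Phi(a_i,M_i)\leq\Phi(\tilde a_i,M_i)-\tfrac12L_i\gamma_i\,.
\]
Together with \eqref{jensen}, this gives $\E\Phi(a_n,M_n)+\Delta\leq\E\Phi(a_0,M_0)=\E U(M_0,M_0)\leq0$. Since $a_n=V_2^2$ and $M_n=S_n$, the first property of $U$ completes this step.

\smallskip

\emph{Step 2: the left-hand side of \eqref{sandwich}.} With the notation \eqref{defphi}, let $\Xi_y(x)=(p')^{-p}\chi_y(|x|)$. Both $\Xi_y$ and $|\cdot|^p-\Xi_y$ are convex and $C^1$. By \eqref{glue},
\begin{equation}\label{doobrem}
(p')^{-p}(S_n^*)^p\leq|S_n|^p-\Xi_{S_n^*}(S_n)\,.
\end{equation}
Let $g_i=\nabla\Xi_{S_i^*}(S_i)$, so that $g_0=0$. Again by \eqref{glue}, $\Xi_{S_i^*}$ and $\Xi_{S_{i-1}^*}$ have the same value and the same gradient at $S_i$. Convexity and summation by parts then give
\begin{equation}\label{lowXi}
\E\,\Xi_{S_n^*}(S_n)\geq\E\sum_{i=1}^n\langle g_{i-1},X_i\rangle=\sum_{i=1}^n\E\langle g_i-g_{i-1},R_i\rangle\,.
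\end{equation}
We claim that
\begin{equation}\label{coco}
\big|g_i-g_{i-1}-\tfrac12L_iX_i\big|\leq\tfrac12L_i|X_i|\,.
\end{equation}
Indeed, $g_i-g_{i-1}=\nabla\Xi_y(S_i)-\nabla\Xi_y(S_{i-1})$ with $y=S_{i-1}^*$. Since $\Xi_y$ is radial, we can work in the linear span of $S_{i-1}$ and $S_i$. Convolve there with a smooth probability density supported in a small ball around 0. This preserves the convexity of $\Xi_y$ and of $|\cdot|^p-\Xi_y$. So on the segment $[S_{i-1},S_i]$, the Hessian of the smoothed $\Xi_y$ has its eigenvalues in $[0,L_i+o(1)]$. Its distance to $\frac12L_i\,{\rm Id}$ in operator norm is thus at most $\frac12L_i+o(1)$. Integrating along the segment and shrinking the ball proves \eqref{coco}.

By \eqref{coco}, $\langle g_i-g_{i-1},R_i\rangle\geq-\frac12L_i\gamma_i$. Hence \eqref{lowXi} gives $\E\,\Xi_{S_n^*}(S_n)\geq-\Delta$, and \eqref{doobrem} completes the proof of \eqref{sandwich}.

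\smallskip

\emph{Step 3: optimality.} We take a martingale of the kind used by Burkholder \cite{Bu88}, and postpone its only large jump to the last step. Let $m$ be a large integer, $\delta=m^{-1/2}$, $s_i=(1+\delta)^i$ and $\beta=\delta/((1+\delta)^p-1)$. Let $\zeta$ be integer valued with $\PP(\zeta>i)=s_i^{-p}$ for $i\geq0$, and let $\F_i$ be generated by the events $\{\zeta=j\}$, $j\leq i$. Put $\xi=s_{\zeta-1}\mathbf 1_{\zeta\leq m}$. Indexing the sequence from 0 for convenience, set
\[
X_0=1\,,\qquad X_i=\delta s_{i-1}\mathbf 1_{\zeta>i}\quad(1\leq i\leq m)\,,\qquad X_{m+1}=-\beta\xi\,.
\]
The variables $s_{i-1}(\delta\mathbf 1_{\zeta>i}-\beta\mathbf 1_{\zeta=i})$, $1\leq i\leq m$, are martingale differences, and their sum is $X_1+\dots+X_{m+1}$. So $R_i=-\beta\xi\mathbf 1_{\zeta\leq i}$ for $i\leq m$, and $X_iR_i=0$ for all $i$. Moreover $\|X_i\|_p\leq\delta$ for $1\leq i\leq m$, whence
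\[
\sum_i\big\||X_i|^2+2|X_i||R_i|\big\|_{p/2}\leq2+\beta^2\|\xi\|_p^2\,.
\]
On $\{\zeta\leq m\}$, the total sum is $(1-\beta)\xi$ and the largest partial sum is $\xi$. As $m\to\infty$, we have $\beta\to1/p$ and $\E\xi^p=m(1-(1+\delta)^{-p})\to\infty$. The two constants are therefore at least $\lim(1-\beta)/\beta=p-1$ and $\lim1/\beta=p$. Multiplying by an independent sign makes the example centered. $\lozenge$

\section{Appendix}

\subsection{Convex functions with bounded second differences}

The next lemma is a local form of a standard fact of convex analysis. It replaces the assumption made in \cite{DM} on mixed second derivatives.

\begin{Lemma}\label{grad}
Let $F:\B\to\mathbb R$ be convex and continuous, and let $H:\B\to[0,\infty[$ be continuous. Suppose that $\DD F(x;h)\leq H(x)|h|^2$ for all $x,h$. Then $F$ is continuously Fr\'echet differentiable, and
\[
|DF(x+h)-DF(x)|_*\leq|h|\int_0^1H(x+th)\,dt\,.
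\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{grad}.} Fix $x_0$ and $L>H(x_0)$. Choose $\rho>0$ such that $H\leq L$ on the open ball $O$ of center $x_0$ and radius $3\rho$. For $\eta>0$, consider
\[
t\mapsto F(x+th)-(L|h|^2/2+\eta)t^2
\]
on the interval where $x+th\in O$. At each point, its symmetric second differences of small step are negative. So it has no interior local minimum, even after subtraction of an affine function, and it is therefore concave. Letting $\eta\to0$, the same is true for $\eta=0$.

Since $t\mapsto F(x+th)$ is also convex, it is differentiable. The directional derivative of $F$ at $x\in O$ is then sublinear, continuous and odd. It is thus a continuous linear form $DF(x)$, and
\[
0\leq F(x+h)-F(x)-DF(x)(h)\leq L|h|^2/2\qquad\text{for $x$ and $x+h$ in $O$}.
\]
Let $x,x'$ be at distance less than $\rho$ from $x_0$, and let $|h|=|x'-x|$. We have
\[
F(x)+DF(x)(x'+h-x)\leq F(x'+h)\leq F(x')+DF(x')(h)+L|h|^2/2\,,
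\]
so that
\[
(DF(x)-DF(x'))(h)\leq F(x')-F(x)-DF(x)(x'-x)+L|h|^2/2\leq L|x'-x|^2.
\]
Hence $DF$ is $L$-Lipschitz near $x_0$, for any $L>H(x_0)$. For arbitrary $x$ and $h$, the function $t\mapsto|DF(x+th)-DF(x)|_*$ is therefore locally Lipschitz, with derivative at most $H(x+th)|h|$ almost everywhere. It remains to integrate. $\lozenge$

\subsection{Proof of Lemma \ref{norms}}

\emph{Item 1.} Let $x\neq0$ and $\Delta_\pm=N(x\pm th)^s-N(x)^s$. Then $|\Delta_\pm|\leq(s\alpha N(x)^{s-1}|h|+o(1))|t|$. Expanding $z\mapsto z^{p/s}$ at $N(x)^s$, we see that $N(x+th)^p+N(x-th)^p-2N(x)^p$ equals
\[
\frac psN(x)^{p-s}(\Delta_++\Delta_-)+\frac{p(p-s)}{2s^2}N(x)^{p-2s}(\Delta_+^2+\Delta_-^2)+o(t^2)\,.
\]
This gives the required bound at $x$. At $x=0$ there is nothing to prove if $p>2$. If $p=2$, we need $N(h)^2\leq\kappa|h|^2$. This holds because $\Sm(s,\kappa)$, taken at $x=h$, gives $(s-1)N(h)^2\leq\kappa|h|^2$.

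\smallskip

\emph{Item 2.} The norm of a $(2,D)$-smooth space satisfies $\Sm(2,D^2)$. In $\LL^q(\mu)$, the function $t\mapsto\int|x+th|^qd\mu$ is $C^2$ by dominated convergence. Its second derivative at 0 is $q(q-1)\int|x|^{q-2}h^2d\mu$, so H\"older's inequality gives $\Sm(q,q-1)$. In both cases we conclude by Item 1 with $\alpha=1$.

\smallskip

\emph{Item 3.} We start from Pisier's construction \cite{Pi75}. Let
\[
u(x)=\sup\Big\{\E|x+M_m|^2-T^2\sum_{j=1}^m\E|x_j|^2\Big\}\,,
\]
where the supremum runs over all dyadic martingales. The function $u$ is convex, even and 2-homogeneous. Taking $M=0$ shows that $u(x)\geq|x|^2$. Applying the definition of $T$ to the dyadic martingale $\eps_0(x+M_j)$ shows that $u(x)\leq T^2|x|^2$. Finally, consider a first step $\pm h$ followed by an almost optimal martingale for $u(x\pm h)$. This gives
\begin{equation}\label{usmooth}
u(x+h)+u(x-h)\leq2u(x)+2T^2|h|^2.
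\end{equation}
Now define $N\geq0$ by
\[
N(x)^2=\inf_{z\in\B}\Big\{\frac{|x-z|^2}{1-\eta}+\frac{u(z)}\eta\Big\}\,.
\]
The function $N^2$ is convex, even and 2-homogeneous, so $N$ is a seminorm. By the Cauchy-Schwarz inequality, the expression in braces is at least $(|x-z|+|z|)^2\geq|x|^2$. Together with the choice $z=0$, this gives $|x|\leq N(x)\leq(1-\eta)^{-1/2}|x|$.

Using $z\pm h$ in the infimum which defines $N(x\pm h)^2$, we deduce from \eqref{usmooth} that
\[
N(x+h)^2+N(x-h)^2\leq2N(x)^2+2\eta^{-1}T^2|h|^2.
\]
So $N$ satisfies $\Sm(2,T^2/\eta)$, and Item 1 applies with $\alpha^2=1/(1-\eta)$. $\lozenge$

\end{document}
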